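# A closed character formula for higher Deligne–Lusztig representations in every residue characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen's character formula expresses a higher Deligne–Lusztig character through higher Green functions, which are defined as traces on cohomology. We compute these functions. The result is a closed formula for the character at every element, involving only the character of the torus and classical Green functions. It holds for every residue field, every unramified maximal torus, every character, and every member of Chen's family of varieties. The Borel subgroup must satisfy a combinatorial condition, which holds in particular for all Borel subgroups of minimal length.

## 1. Introduction

### 1.1 Setting

Let $k$ be a non-archimedean local field with residue field $\mathbb F_q$ of characteristic $p$. Let $\breve k$ be its completed maximal unramified extension, with Frobenius $F$, valuation $v$ and maximal ideal $\mathfrak p$. Let $\mathbf G$ be a connected reductive $k$-group, $\mathbf T$ a maximal $k$-torus that splits over $\breve k$, and $\mathbf x$ an $F$-fixed point of its apartment. For an integer $r\ge0$ put
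$$G=\mathbf G(\breve k)_{\mathbf x,0}/\mathbf G(\breve k)_{\mathbf x,r+}.$$
This is a connected (perfect) algebraic group with Frobenius $F$.

Write $G^\delta,T^\delta,U_\alpha^\delta$ for the images of the Moy–Prasad subgroups of depth $\delta$, where $\alpha$ lies in the root system $\Phi$. The group $T=T^0$ equals $S\times T^+$, where $S$ is a torus and $T^+=T^{0+}$. A bar denotes reduction modulo $G^{0+}$. We write $g^h=h^{-1}gh$ and identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$.

Choose a positive system $\Phi^+$, with unipotent group $U$, and a real number $0\le b\le r/2$. Put
$$\mathcal U=\prod_{\alpha>0}U_\alpha^{b}\cdot\prod_{\alpha<0}U_\alpha^{(r-b)+},\qquad X=\{x\in G:x^{-1}F(x)\in\mathcal U\}.$$
The group $G^F\times T^F$ acts on $X$ by $x\mapsto gxt$. For a character $\theta$ of $T^F$ we study
$$R^\theta_{T,U,b}(g)=\frac1{|T^F|}\sum_{t\in T^F}\theta(t)^{-1}\operatorname{Tr}\bigl((g,t),H_c^*(X)\bigr).$$
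Using $F\mathcal U$ in place of $\mathcal U$ gives the same character. The case $b=0$ is Lusztig's construction [Lu, CI].

For hyperspecial $\mathbf x$ we obtain all of Chen's characters [Che] over $\mathcal O/\pi^{r+1}$. Indeed, his parameters $(U,b)$ and $(U^-,r+1-b)$ define the same variety, and his value $b=(r+1)/2$ is our $b=r/2$.

### 1.2 Previous results

- Chen [Che] reduces $R^\theta_{T,U,b}(su)$ to Green functions of the centraliser of $s$, and evaluates it at regular semisimple elements. For $b=0$, parahoric versions are due to Chan–Ivanov [CI] and Chan–Oi [CO].
- Chen–Stasinski [CS] describe $R^\theta_{T,U,0}$ algebraically for generic $\theta$. Takaya [Ta] compares generic positive-depth induction with a characteristic-free form of Yu's construction.
- Suppose that $b=0$, that $\mathbf T$ is elliptic, and that $p$ is restricted so that Howe factorizations exist. Building on Chan's scalar product formula [Cha], Nie [Nie] decomposes the representation. It is identified with a twisted Yu construction by Chan–Oi [CO] for large $q$, and by Liu–Nie [LN] under a mild condition such as $q>3$. For large $q$, Z. Yu [Yu] identifies its character with the function of a character sheaf.
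- For arbitrary $p$ and $\theta$, the strongest results I know are those of Liu–Nie–Yu [LNY1, LNY2]. For $b=0$, elliptic $\mathbf T$ and convex $U$, they reduce the cohomology to a subgroup of Yu type and compute intertwining numbers.

### 1.3 The formula

Throughout, $n$ runs over the multiples of a sufficiently divisible integer $n_0$. In particular $\mathbf T$ splits over the unramified extension $k_n$ of degree $n$, and $q^n>3$. Let $\theta_n$ be the character $t\mapsto\theta(tF(t)\cdots F^{n-1}(t))$ of $T^{F^n}$.

Let $r_\alpha$ be the least integer $m\ge0$ such that $\theta_n\circ\alpha^\vee$ is trivial on $(1+\mathfrak p^{m+1})\cap k_n$. It is independent of $n$, and $r_\alpha=r_{-\alpha}=r_{F\alpha}\le r$.

A positive system $C'$ is *between* $C$ and $C''$ if $C'\subset C\cup C''$. Two sequences of positive systems are *equivalent* if they are related by repeatedly inserting or deleting a term that is between its two neighbours.

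**Definition.** Let $\mathbf M\supset\mathbf T$ be the Levi factor of a $k$-parabolic subgroup that contains the Borel subgroup of $\Phi^+$. We allow $\mathbf M=\mathbf G$. Let $\Psi$ be the root system of $\mathbf M$. We call $U$ *admissible* with respect to $\mathbf M$ if one of the following holds.

- **(A1)** $b>0$, and no $F$-orbit of roots with $r_\alpha<r$ is contained in $\Psi^+$.
- **(A2)** There is a real cocharacter $y$, positive on $\Psi^+$, such that $\min(\langle F\alpha,y\rangle,\langle F^{-1}\alpha,y\rangle)<\langle\alpha,y\rangle$ for all $\alpha\in\Psi^+$ with $r_\alpha<r$.
- **(A3)** For some $m$, the sequence $(\Psi^+,F\Psi^+,\dots,F^m\Psi^+)$ is equivalent to one with two consecutive opposite terms.

**Proposition 1.** *If $\Phi^+$ has minimal length, meaning that it minimises $|\Phi^+\setminus F\Phi^+|$, then $U$ is admissible for all $\theta$ and $b$, with a suitable $\mathbf M$. Moreover, $U$ is admissible with $\mathbf M=\mathbf G$ in each of these cases:*

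1. *$\mathbf T$ is elliptic and $b>0$;*
2. *$\mathbf T$ is elliptic and $U$ is convex in the sense of* [IN]*;*
3. *$r_\alpha=r$ for all $\alpha$.*

We now define the terms of the formula. For $\alpha\in\Psi$ put
$$K_\alpha=U_\alpha^{r_\alpha/2}\cap U_\alpha^b,\qquad K_\alpha^+=U_\alpha^{(r_\alpha/2)+}\cap U_\alpha^b,$$
and let
$$K=\langle T,K_\alpha:\alpha\in\Psi\rangle,\qquad K^+=T^+\prod_{\alpha\in\Psi}K_\alpha^+.$$
Among the roots with $K_\alpha\ne K_\alpha^+$, let $\Phi_L$ consist of those with $r_\alpha=0$, and $\Phi_V$ of those with $r_\alpha>0$. We shall see that $L=\bar K$ is reductive with root system $\Phi_L$. Put
$$\lambda=\sum_{\alpha\in\Phi_L^+}\alpha^\vee,\qquad d_0=\#\{\alpha\in\Phi_V:\langle\alpha,\lambda\rangle=0\},\qquad \varepsilon=(-1)^{\#\{F\text{-orbits on }\Phi_V\}}.$$

Choose $g_0\in K$ that conjugates $S$, and the Borel subgroup of $K$ given by $\Phi_L^+$, to an $F$-stable pair. Put
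$$J=g_0\Bigl(K^+\prod_{\alpha\in\Psi,\ \langle\alpha,\lambda\rangle>0}K_\alpha\Bigr)g_0^{-1},\qquad \mathcal N=\prod_{\alpha\in\Phi^+\setminus\Psi}U_\alpha^b\,U_{-\alpha}^{(r-b)+}.$$
Both are $F$-stable unipotent groups.

Extend $\theta_n$ from $T^+$ trivially over the root subgroups, and conjugate by $g_0$. This gives an $F$-invariant character $\xi_n$ of $J^{F^n}$. Let $\hat\theta$ be its Shintani descent to $J^F$:
$$\hat\theta\bigl(jF^n(j)^{-1}\bigr)=\xi_n\bigl(j^{-1}F(j)\bigr)^{-1}\qquad(j\in J,\ jF^n(j)^{-1}\in J^F).\tag{1}$$
It is a linear character independent of $n$ (Lemma 6).

Let $T_\theta$ be generated by the groups $\alpha^\vee(1+\mathfrak p^{r_\alpha+1})$, $\alpha\in\Psi$. If $\theta$ is trivial on $T_\theta^F$, then $\hat\theta$ is simply $\theta$ composed with the projection $J\to T^+/T_\theta$.

Finally, let $Q^L_S$ be the classical Green function of $L^F$. Let $\pi_L$ be the permutation character of $L^F$ on the cosets of a Sylow $p$-subgroup. Define $f$ on $(J\mathcal N)^F$ by
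$$f(jz)=\hat\theta(j)\,\frac{Q^L_S(\bar j)}{\pi_L(\bar j)}\qquad(j\in J^F,\ z\in\mathcal N^F).$$
For $t\in S^F$, a subscript $t$ denotes the same objects formed for the reductive subgroup with roots $\Phi_t=\{\alpha:\alpha(t)=1\}$, using $\Psi_t=\Psi\cap\Phi_t$.

**Theorem 2.** *Let $U$ be admissible. For unipotent $u\in G^F$,*
$$R^\theta_{T,U,b}(u)=\varepsilon\,q^{-d_0/2}\,\bigl(\operatorname{Ind}_{(J\mathcal N)^F}^{G^F}f\bigr)(u).\tag{2}$$
*For any $g\in G^F$, with Jordan decomposition $g=su$,*
$$R^\theta_{T,U,b}(g)=\sum_{t\in S^F}\theta(t)\,\frac{\varepsilon_t\,q^{-d_{0,t}/2}}{|(J_t\mathcal N_t)^F|}\sum_{\substack{h\in G^F\\ s^h=t,\ u^h\in J_t\mathcal N_t}}f_t(u^h).\tag{3}$$

### 1.4 What is new

Theorem 2 removes all higher-level cohomology from Chen's formula. Compared with the explicit descriptions in §1.2, it needs no Howe factorization, no condition on $p$ or $q$, and no ellipticity or genericity. It also covers every $b$. To my knowledge, no formula at all elements was known for general characters without a Howe factorization.

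Section 7 deduces the degree, the sign and the two-variable Green functions. It also shows that the character can depend on $U$. I do not determine the character for non-admissible $U$.

The proof uses the point-counting method of Shintani descent [DM]. For $b=0$, the subgroups of §3 appear in [LNY2], which adapts [IN], and Proposition 7 is the counterpart of the reduction proved there for convex $U$. Condition (A3) is the braid condition familiar from [HL], and (A2) was suggested by the eigenvector method of [HN]. The main new step is the factorization in Lemma 8, which requires neither a Weil representation nor an $L$-stable Lagrangian.

## 2. Admissibility and two reductions

**Proof of Proposition 1.** In case 3, condition (A2) is vacuous. In case 1, the sum over any $F$-orbit of roots is zero, so (A1) holds.

In case 2, put $\nu(\alpha)=\min\{i\ge1:F^{-i}\alpha<0\}$ for $\alpha>0$. Convexity includes the inequality $\nu(\alpha+\beta)\le\max(\nu(\alpha),\nu(\beta))$. So $N_m=\{\alpha>0:\nu(\alpha)\le m\}$ and its complement in $\Phi^+$ are both closed. Hence $C_m=(\Phi^+\setminus N_m)\cup(-N_m)$ is a positive system.

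By the definitions, $C_m$ is between $F\Phi^+$ and $FC_{m-1}$, and $F\Phi^+=C_1$ is between $\Phi^+$ and $C_m$. By induction, $(\Phi^+,\dots,F^m\Phi^+)$ is equivalent to a sequence beginning with $\Phi^+,C_m$. For large $m$ we have $C_m=-\Phi^+$, which gives (A3).

Now let $\Phi^+$ have minimal length, and view $F$ as an element of the twisted Weyl group. Let $\Psi$ be generated by its twisted support. The corresponding standard parabolic subgroup is defined over $k$, and on $\Psi$ the element $F$ is elliptic of minimal length [CH, §5.1].

Every elliptic class contains a convex element of minimal length [NTY]. All minimal length elements of an elliptic class are related by cyclic shifts [HN, Cor. 4.3]. Condition (A3) says that some power of the element, in the twisted positive braid monoid, has the longest element as a factor. This property is invariant under cyclic shifts, so it holds for $\Psi^+$. ∎

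**Reduction to unipotent elements.** We repeat the argument of [DL, 4.2] and [Che]. For unipotent $u$ put
$$\mathcal Q(u)=\frac1{|T^F|}\sum_{t\in (T^+)^F}\theta(t)^{-1}\operatorname{Tr}\bigl((u,t),H_c^*(X)\bigr).$$
Let $t\in S^F$. A point $x\in X$ is fixed by $(s,t^{-1})$ exactly when $s^x=t$. In that case $x^{-1}F(x)$ centralises $t$, so it lies in $\mathcal U_t$. By Lang's theorem, the fixed locus is the disjoint union of the varieties $hX_t$, over $h\in G^F/G_t^F$ with $s^h=t$.

The fixed point formula [DL, 3.2] therefore gives
$$R^\theta_{T,U,b}(su)=\sum_{t\in S^F}\frac{\theta(t)}{|G_t^F|}\sum_{\substack{h\in G^F\\ s^h=t,\ u^h\in G_t}}\mathcal Q_t(u^h).\tag{4}$$
In particular $R^\theta_{T,U,b}(u)=\mathcal Q(u)$. Each of (A1)–(A3) passes from $\Psi$ to $\Psi_t$. Hence (3) follows from (2).

**Reduction to $\mathbf M=\mathbf G$.** Let $M$ and $X_M$ be the analogues of $G$ and $X$ for $\mathbf M$. The group $M$ normalises $\mathcal N$, we have $M\cap\mathcal N=1$, and $\mathcal U=(\mathcal U\cap M)\mathcal N$. So $X$ is the disjoint union of the varieties $hX_M\mathcal N$, over $h\in G^F/(M\mathcal N)^F$.

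The projection $X_M\mathcal N\to X_M$ is equivariant, and its fibres are affine spaces. Thus the character for $G$ is obtained from that for $M$ by inflation to $(M\mathcal N)^F$ followed by induction.

It remains to prove (2) when $\mathbf M=\mathbf G$. We assume this in §§3–6.

## 3. A chain of subgroups

Fix a Chevalley system $(u_\alpha)$ over $k_{n_0}$. The depth of $u_\alpha(a)$ is $v(a)+\alpha(\mathbf x)$. We call the elements of $\alpha(\mathbf x)+\mathbb Z$ the *jumps* of $\alpha$. For $\beta\ne-\alpha$ we have
$$[u_\alpha(a),u_\beta(a')]=\prod_{i,j\ge1}u_{i\alpha+j\beta}(C_{ij}a^ia'^j).\tag{5}$$
If $c=aa'\in\mathfrak p$, a computation in $SL_2$ gives
$$u_\alpha(a)u_{-\alpha}(a')u_\alpha(a)^{-1}=u_{-\alpha}(a')\,u_{-\alpha}\Bigl(\frac{-a'c}{1+c}\Bigr)\,\alpha^\vee(1+c)\,u_\alpha\Bigl(\frac{-ac}{1+c}\Bigr).\tag{6}$$

**Lemma 3** ([LNY1, §3]). *Suppose that $\gamma=i\alpha+j\beta$ occurs in (5) with $C=C_{ij}\neq0$ in $k$. Put $\mu=v(C)$ and $m=\max(r_\alpha,r_\beta)$. Then $r_\gamma\le\max(m+\mu,2\mu)$. In particular $r_\gamma/2\le m/2+\mu$.*

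*Proof.* We have $\gamma^\vee=(i|\alpha|^2\alpha^\vee+j|\beta|^2\beta^\vee)/|\gamma|^2$. By inspection in rank two, the coefficients are integers unless $\alpha,\beta$ are short and $\gamma$ is long. In that case $C=\pm|\gamma|^2/|\alpha|^2$. So $C\gamma^\vee\in\mathbb Z\alpha^\vee+\mathbb Z\beta^\vee$ in all cases.

For $a>\mu$, Hensel's lemma shows that in $k_n$ every element of $1+\mathfrak p^{a+\mu}$ is the $C$-th power of an element of $1+\mathfrak p^a$. Take $a=\max(m,\mu)+1$. ∎

For $0\le\sigma\le r-b$ put $h(\rho)=\max\bigl(b,\min(\rho/2,\rho-\sigma)\bigr)$, and define
$$H_\alpha=U_\alpha^{h(r_\alpha)},\qquad A_\alpha=U_\alpha^{\max(\sigma,r_\alpha/2)+}\cap U_\alpha^b,$$
$$H=\langle T,H_\alpha:\alpha\in\Phi\rangle,\qquad A=T^{\sigma+}\prod_{\alpha}A_\alpha,\qquad P=\prod_{\alpha>0}H_\alpha,\qquad I=I_\sigma=T^+PA.$$
Define $P^-$ in the same way from the negative roots. At $\sigma=r-b$ we have $I=T^+\mathcal U$. At $\sigma=0$ we have $H=K$ and $A=K^+$.

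**Convention.** When discussing $\xi$, representations or group algebras, we replace each group by its $F^n$-fixed points. In that context $H$ means the group generated by the $F^n$-fixed points of $T$ and of the $H_\alpha$.

**Lemma 4.**

1. *$P$, $A$ and $I$ are groups, and $A$ is normal in $H$.*
2. *There is a character $\xi$ of $I$ that equals $\theta_n$ on $T^+$ and is trivial on the root subgroups. Its restriction to $A$ is invariant under $H$ and $F$.*
3. *$H=PP^-\mathcal W$, where $\mathcal W\subset H$ is generated by $T$ and the standard lifts of the reflections $s_\alpha$ with $H_\alpha\not\subset G^{0+}$.*

*Proof.* The function $h$ is nondecreasing and $1$-Lipschitz, and $h(\rho)\le\max(b,\rho/2)$. So Lemma 3 gives $h(r_\gamma)\le h(m)+\mu$. Thus $[H_\alpha,H_\beta]\subset\prod H_\gamma$ for $\beta\neq-\alpha$. It follows that $P$ is a group, whose factors may be taken in any order.

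The definition of $h$ gives
$$h(r_\alpha)+\sigma\ge r_\alpha/2,\qquad h(r_\alpha)+\max(\sigma,r_\alpha/2)\ge\max(\sigma,r_\alpha).\tag{7}$$
The first inequality is strict if $\sigma>0$.

By the first inequality, the depths of an element of $H_\alpha$ and an element of $A_\beta$ add up to more than $\max(r_\alpha,r_\beta)/2$. Lemma 3 then gives $[H_\alpha,A_\beta]\subset\prod A_\gamma$ for $\beta\ne-\alpha$. The same inequality gives $[H_\alpha,T^{\sigma+}]\subset A_\alpha$. Put $Z=T^{\sigma+}\cap\ker\theta_n$. The second inequality and (6) give $[H_\alpha,A_{-\alpha}]\subset\langle Z,A_{\pm\alpha}\rangle$.

Commutators of elements of positive depth have larger depth, so collecting terms shows that $E=Z\prod A_\alpha$ is a group. It is normal in $H$, and $T^{\sigma+}$ is central in $H/E$. Uniqueness of factorization in the big cell gives $PE\cap T=Z$. This proves 1 and 2. The same argument with $Z=T^{\sigma+}$ proves 1 over $\overline{\mathbb F}_q$.

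For 3 we follow [BT, 6.4.9]. A computation in $SL_2$ gives $\langle T,H_{\pm\alpha}\rangle\subset H_\alpha H_{-\alpha}\mathcal W$. Hence the set $PP^-\mathcal W$ does not change when $\Phi^+$ is reflected in a simple root. It is therefore independent of $\Phi^+$, and so it is stable under left multiplication by all generators of $H$. ∎

Apply part 3 at $\sigma=0$, over $\overline{\mathbb F}_q$. It shows that $L=\bar K$ has exactly the roots $\Phi_L$. This set is symmetric, so $L$ is reductive. It also shows that
$$\Pi:=K\cap G^{0+}=K^+\prod_{\alpha\in\Phi_V}K_\alpha.$$
By the Bruhat decomposition of $L$, the group $K^{F^n}$ is generated by the $F^n$-fixed points of $T$ and of the $K_\alpha$. Hence it fixes $\xi|_{K^+}$.

Let $\chi$ be a cocharacter of $S$ that is nonzero on every root of $\Phi_L$. Put $K_\chi=\prod_{\langle\alpha,\chi\rangle>0}K_\alpha$. This is the subgroup of $K$ that $\chi$ contracts to $1$. The character $\xi|_{K^+}$ extends to $K^+K_\chi$, trivially on $K_\chi$.

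The cocharacter $g_0\lambda g_0^{-1}$ is defined over $\mathbb F_q$, because it is the sum of the positive coroots of an $F$-stable Borel pair. So $g_0K_\lambda g_0^{-1}$ and $J$ are $F$-stable. We choose $n_0$ with $F^{n_0}(g_0)=g_0$. Then $\xi_n$ is an $F$-invariant character of $J^{F^n}$, as claimed in §1.3.

For each of these groups $D$, and for its intersection with $\Pi$, let
$$e_D=|D|^{-1}\sum_{y\in D}\xi(y)^{-1}y$$
be the idempotent of its character. For subgroups of $L$ we use the trivial character.

## 4. Twisted traces

For a sequence $a_n=\sum c_i\omega_i^n$ with $\omega_i\in\mathbb C^\times$, put $\operatorname{ev}(a_n)=\sum c_i$. This is a ring homomorphism, and it is unaffected by enlarging $n_0$. By the Lefschetz formula, the trace on $H_c^*$ of an automorphism $\varphi$ of finite order is $\operatorname{ev}\#\{x:\varphi F^n(x)=x\}$; see [DL, proof of 3.3].

Let $\Gamma$ be a connected group with Frobenius $F$, and let $g\in\Gamma^F$. By Lang's theorem, the solutions of $gF^n(x)=x$ form a coset $x_0\Gamma^{F^n}$. The element $y_g=x_0^{-1}F(x_0)$ lies in $\Gamma^{F^n}$. For $\phi=\sum\phi(y)y$ in $\mathbb C[\Gamma^{F^n}]$ put
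$$\tau_g^\Gamma(\phi)=\sum_{x:\ gF^n(x)=x}\phi\bigl(x^{-1}F(x)\bigr)=\sum_{z\in\Gamma^{F^n}}\phi\bigl(z^{-1}y_gF(z)\bigr).$$
The second expression shows that
$$\tau_g^\Gamma(\phi_1\phi_2)=\tau_g^\Gamma\bigl(\phi_2F(\phi_1)\bigr).\tag{8}$$
Suppose that $\phi$ is supported on a connected $F$-stable subgroup $\Delta$. We have $x^{-1}F(x)\in\Delta$ exactly when $x\in\Gamma^F\Delta$, so
$$\tau_g^\Gamma(\phi)=\bigl(\operatorname{Ind}_{\Delta^F}^{\Gamma^F}\tau^\Delta_\bullet(\phi)\bigr)(g).\tag{9}$$

**Lemma 5.** *For unipotent $u$ we have $|S^F|\,\mathcal Q(u)=\operatorname{ev}\tau_u^G(e_{T^+\mathcal U})$.*

*Proof.* Consider the pairs $(x,z)\in X\times T^+$ such that $t=z^{-1}F^n(z)$ is $F$-fixed and $uF^n(x)t=x$. Each $(x,t)$ comes from $|(T^+)^{F^n}|$ such pairs. The map $(x,z)\mapsto x'=xz$ is $|(T^+)^F|$-to-one onto
$$\{x':uF^n(x')=x',\ x'^{-1}F(x')\in T^+\mathcal U\}.$$
The $T^+$-component of $x'^{-1}F(x')$ is $z^{-1}F(z)$, whose norm is $t$. Hence
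$$\sum_{t\in(T^+)^F}\theta(t)^{-1}\#\{x\in X:uF^n(x)t=x\}=|(T^+)^F|\,q^{n\dim\mathcal U}\,\tau_u^G(e_{T^+\mathcal U}).$$
Now apply $\operatorname{ev}$. ∎

**Lemma 6.** *Formula (1) defines a character $\hat\theta$ of $J^F$ that is independent of $n$. Moreover $\tau_g^J(e_J)=\hat\theta(g)$.*

*Proof.* Let $\mathrm{pr}:J\to T^+$ send $j$ to the $T^+$-component of $g_0^{-1}jg_0$. Let $\mathcal L$ be the Lang local system of $\theta$ on $T^+$. Then $\xi_n$ is the trace function of the rank one local system $\mathcal F=\mathrm{pr}^*\mathcal L$ (compare [LNY2, §3]).

Every $\xi_n$ is multiplicative and $F$-invariant. By Chebotarev's theorem, $\mathcal F$ is multiplicative and $F^*\mathcal F\cong\mathcal F$. Normalise these isomorphisms at the identity. The torsor of $\mathcal F$ then becomes a central extension $\tilde J$ of $J$ by a finite subgroup of $\mathbb C^\times$. It carries a lift of $F$ that fixes this subgroup pointwise, and $\xi_n(y)=\tilde y^{-1}F^n(\tilde y)$ for any lift $\tilde y$ of $y$.

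Define a character of $J^F$ by $\hat\theta(g)=\tilde g^{-1}F(\tilde g)$. For $\tilde g=\tilde jF^n(\tilde j)^{-1}$ and $\tilde y=\tilde j^{-1}F(\tilde j)$ we get
$$F^n(\tilde y)=\tilde j^{-1}\tilde gF(\tilde g)^{-1}F(\tilde j)=\hat\theta(g)^{-1}\tilde y.$$
This is (1). Finally, $\tau^J_g(e_J)=\xi_n(y_g)^{-1}=\hat\theta(g)$. ∎

The proof of Lemma 4, with $Z=T_\theta$, shows that $\mathrm{pr}$ induces an $F$-equivariant homomorphism $J\to T^+/T_\theta$. Together with (1), this gives the simpler description of $\hat\theta$ in §1.3.

## 5. Descent from $G$ to $K$

**Proposition 7.** *Assume one of (A1)–(A3). There is an integer $c$, independent of $n$ and $g$, such that*
$$\tau_g^G(e_{T^+\mathcal U})=q^{-nc}\,\tau_g^G(e_{I_0}).$$

*Proof.* Write $\tau=\tau_g^G$. The groups of §3 are right-continuous step functions of $\sigma$ with finitely many steps. So it suffices to fix $0<\sigma\le r-b$ and compare it with a slightly smaller parameter. We mark the groups for the smaller parameter with a prime. Thus $H'\subset H$, and $A\subset A'=T^\sigma\prod A'_\alpha$. The quotient $A'/A$ is abelian, since $A=A'\cap G^{\sigma+}$.

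*Step 1: conjugation.* Let $z\in H_\beta$ and $a\in A'_\alpha$. By (5), (6), Lemma 3 and the strict form of (7),
$$zaz^{-1}\in a\prod_{i\ge1}A'_{\alpha+i\beta}\prod_\gamma A_\gamma\quad(\alpha\ne-\beta),\qquad zaz^{-1}\in a\,A_{-\beta}\,\beta^\vee(1+c_{z,a})\,A'_\beta\quad(\alpha=-\beta).\tag{10}$$
Here $c_{z,a}$ is the product of the coordinates of $z$ and $a$, so $v(c_{z,a})\ge\sigma$. In the first formula we use that the terms of (5) of degree at least two in $a$ have depth greater than $\sigma$. If $b>0$, every term of (5) has depth greater than $\sigma$, so the factors $A'_{\alpha+i\beta}$ can be omitted. We also have $[H_\beta,T^\sigma]\subset A'_\beta$. Hence $H$ normalises $A'$.

*Step 2: decomposing the trace.* Let $\Omega$ be the set of characters of $A'$ that extend $\xi|_A$. It contains $\xi=\xi|_{A'}$, and it is permuted by $H$ and $F$. The subgroup $T^+A$ acts trivially on it. Write $e_\eta$ for the idempotent of $\eta\in\Omega$. Put
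$$\eta_\alpha=\eta|_{A'_{-\alpha}},\qquad \operatorname{supp}\eta=\{\alpha:\eta_\alpha\ne1\}.$$

Let $\Xi\subset\Omega$ consist of the characters that agree with $\xi$ on $A'\cap I$. This set is $P$-stable. Its elements have support in $\Phi^+$ and are determined by their coordinates $\eta_\alpha$.

We have $e_I=\sum_{\eta\in\Xi}e_\eta e_I$. By (8), $\tau(e_\eta e_I)=\tau(e_\eta e_Ie_{F\eta})$. This vanishes unless $\eta$ belongs to
$$\Xi^*=\{\eta\in\Xi:F\eta\in P\eta\}.$$
The group $Y=P\cap F^{-1}P$ preserves $\Xi^*$. By (8), for $z\in Y$,
$$\tau(e_{z\eta}e_I)=\tau(ze_\eta e_I)=\tau\bigl(e_\eta e_IF(z)\bigr)=\tau(e_\eta e_I).\tag{11}$$

*Step 3: triangularity.* Call $\beta$ *active* if $H_\beta\ne H'_\beta$. This means that $r_\beta-\sigma$ is a jump of $\beta$ and $b\le r_\beta-\sigma<r_\beta/2$. The set of active roots is $F$-stable.

If $\alpha$ lies in the support of some $\eta\in\Omega$, then $\sigma$ is a jump of $-\alpha$ and $\sigma>r_\alpha/2$. If such an $\alpha$ is not active, it follows that $r_\alpha<\sigma+b\le r$.

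Order $\Phi^+$ totally by $\prec$, refining the values of a strictly dominant cocharacter. Under (A2), use the given $y$. We need three facts.

- **(a)** Let $\eta=\xi\nu\in\Xi$ and $z\in H_\beta$ with $\beta>0$. By (10), $z\nu$ and $\nu$ differ only at roots in $\operatorname{supp}\eta+\mathbb Z_{>0}\beta$. If $b>0$, then $z\nu=\nu$.
- **(b)** By (10), $z\xi$ has support in $\{\beta\}$ for $z\in H_\beta$. The group $H'_\beta$ fixes $\xi$. If $\beta$ is active, then $z\mapsto(z\xi)_\beta$ is a bijection from $H_\beta/H'_\beta$ onto the dual of $A'_{-\beta}/A_{-\beta}$. Indeed, both quotients are lines over $\mathbb F_{q^n}$, their depths add up to $r_\beta>0$, and $\theta_n\circ\beta^\vee$ has depth exactly $r_\beta$.
- **(c)** If $z\in P\setminus P'$, then $z\xi\ne\xi$ and the least element of $\operatorname{supp}z\xi$ is active. To see this, write $z=\prod z_\beta$ with the smaller roots on the right. By (a) and (b), the least element of the support is the least $\beta$ with $z_\beta\notin H'_\beta$.

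Call $\eta\in\Xi^*$ *reduced* if its support contains no active root. Every $Y$-orbit in $\Xi^*$ contains a reduced element. Indeed, let $\beta$ be the least active root in $\operatorname{supp}\eta$. Since $F\eta\in\Xi$, we have $F\beta>0$, so $H_\beta\subset Y$. By (a) and (b), some element of $H_\beta$ makes $\eta_\beta$ trivial and leaves the smaller coordinates unchanged. Now repeat.

*Step 4: only the orbit $Y\xi$ contributes.* Let $\eta=\xi\nu$ be reduced, with nonempty support $\Sigma$. Write $F\eta=z\eta=(z\xi)(z\nu)$ with $z\in P$. The set $\Sigma\cup F\Sigma$ consists of positive, non-active roots with $r_\alpha<r$.

Assume (A1). Then $z\nu=\nu$, so $\operatorname{supp}z\xi\subset\Sigma\cup F\Sigma$. By (c), $z\xi=\xi$. Hence $F\Sigma=\Sigma$, which contradicts (A1).

Assume (A2), and let $\gamma$ be the least element of $\Sigma\cup F\Sigma$. By (a), $z\nu$ and $\nu$ agree at all roots $\preceq\gamma$. So the only root $\preceq\gamma$ that can lie in $\operatorname{supp}z\xi$ is $\gamma$ itself, and (c) excludes this. Thus $(F\eta)_\gamma=\eta_\gamma$, so $\gamma\in\Sigma\cap F\Sigma$. Then $F\gamma$ and $F^{-1}\gamma$ both lie in $\Sigma\cup F\Sigma$. They are therefore both $\succeq\gamma$, which contradicts (A2).

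So under (A1) or (A2) we have $\Xi^*=Y\xi$.

Assume (A3). Put $\zeta=\sum_{\eta\in\Omega\setminus H\xi}e_\eta$, an $F$-stable central idempotent of $\mathbb C[H]$. For a positive system $C$, let $e_C$ be the idempotent $e_I$ formed with $C$ in place of $\Phi^+$.

If $C'$ is between $C$ and $C''$, then $e_Ce_{C'}e_{C''}=e_Ce_{C''}$. This holds because the group $P$ for $C'$ is the product of its intersections with those for $C$ and $C''$. Also $e_Ce_\eta e_{-C}=0$ unless $\eta=\xi$, so $\zeta e_Ce_{-C}=0$. In $\mathbb C[H\rtimes\langle F\rangle]$, condition (A3) now gives
$$(\zeta e_IF)^{m+1}=\zeta\,e_{\Phi^+}e_{F\Phi^+}\cdots e_{F^m\Phi^+}F^{m+1}=0.$$
By (8), the function $yF\mapsto\tau(y)$, extended by zero, is a class function on the finite group $H\rtimes\langle F\rangle$. It is a linear combination of characters, so it vanishes on nilpotent elements of the group algebra. Hence $\tau(\zeta e_I)=0$.

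It remains to show that $\Xi^*\cap H\xi=Y\xi$. Let $\eta\in H\xi$ be reduced. By Lemma 4, $\eta=zz^-w\xi$ with $z\in P$, $z^-\in P^-$ and $w\in\mathcal W$. The character $w\xi$ is trivial on all root subgroups of $A'$. So $z^-w\xi$ is trivial on the negative ones. It also equals $z^{-1}\eta\in\Xi$, so it is $\xi$. Thus $\eta=z\xi$, and (c) gives $\eta=\xi$.

*Step 5: conclusion.* By (c), the stabiliser of $\xi$ in $I$ is $T^+P'A$. Hence $e_\xi e_Ie_\xi=[P:P']^{-1}e_{I'}$. By (11) and Step 4,
$$\tau(e_I)=\frac{[Y:Y\cap P']}{[P:P']}\,\tau(e_{I'})=q^{-nc'}\tau(e_{I'}),$$
where $c'$ is the number of active $\beta>0$ with $F\beta<0$. ∎

## 6. The computation in $K$

From now on $I=I_0$. Thus $I=K^+K_\chi$ for any strictly dominant $\chi$. Put $d=|\Phi_V|$.

Let $\alpha,\beta\in\Phi_V$ with $\beta\ne-\alpha$. Then $[K_\alpha,K_\beta]\subset\prod K_\gamma^+$ by Lemma 3, since $r_\alpha+r_\beta>\max(r_\alpha,r_\beta)$. By (6), the map $\xi([\cdot,\cdot])$ pairs $K_\alpha/K_\alpha^+$ perfectly with $K_{-\alpha}/K_{-\alpha}^+$.

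So $\Pi/K^+$ is abelian and its commutator pairing is nondegenerate. Hence $\Pi$ has a unique irreducible representation $\kappa$ lying over $\xi^{-1}|_{K^+}$. It has dimension $q^{nd/2}$, and its character vanishes outside $K^+$.

For $D\in\{I,J\}$ put $\mathfrak g(D)=\tau_1^\Pi(e_{D\cap\Pi})$. By (9),
$$\mathfrak g(J)=[\Pi^F:(J\cap\Pi)^F]=q^{(d+d_0)/2}.\tag{12}$$

**Lemma 8.** *For each $g\in K^F$ and each $n$, there is a number $a_n(g)$ such that, for both $D=I$ and $D=J$,*
$$\tau_g^K(e_D)=a_n(g)\,\mathfrak g(D)\,\tau_{\bar g}^L(e_{\bar D}).$$

*Proof. Extending $\kappa$.* The representation $\operatorname{Ind}_I^{\Pi I}\xi^{-1}$ extends $\kappa$ to the Sylow $p$-subgroup $\Pi I$ of $K$. For every other prime, $\kappa$ extends to the preimage of a Sylow subgroup of $L$ by coprimality [Is, 8.16]. Therefore $\kappa$ extends to $K$ [Is, 11.31].

Since $q^n>3$, we have $K_\alpha=[S,K_\alpha]$. So all linear characters of $L$ have order prime to $p$. As $\dim\kappa$ is a power of $p$, exactly one extension has determinant of $p$-power order. Call this extension $\kappa$. By uniqueness it is $F$-invariant, so there is an operator $\Theta$ with $\kappa(F(z))=\Theta\kappa(z)\Theta^{-1}$ for all $z\in K$.

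*Writing $e_D$ as a matrix coefficient.* First let $D=K^+K_\chi$, with $\chi$ as in §3. Let $p_D$ be the projector onto the $(K_\chi\cap\Pi)$-invariants of $\kappa$.

Put $\Phi_V^0=\{\alpha\in\Phi_V:\langle\alpha,\chi\rangle=0\}$. The image of $p_D$ has dimension $q^{n|\Phi_V^0|/2}$. It is therefore irreducible under the group generated by $K^+$ and the $K_\alpha$ with $\alpha\in\Phi_V^0$. These $K_\alpha$ commute with $K_\chi$ modulo $K_\chi\cap\Pi$. By Schur's lemma, $K_\chi$ acts on the image by a character. That character is $S$-invariant, hence trivial.

Since the character of $\kappa|_\Pi$ vanishes outside $K^+$, it follows that for all $y\in K$,
$$e_D(y)=\frac1{|D\cap\Pi|}\cdot\frac{\operatorname{Tr}(\kappa(y)p_D)}{\operatorname{Tr}p_D}\cdot e_{\bar D}(\bar y).\tag{13}$$
This applies to $D=I$. After conjugation by $g_0$, it also applies to $D=J$.

*Averaging.* We have $\kappa(z^{-1}yF(z))=\kappa(z)^{-1}\kappa(y)\Theta\,\kappa(z)\Theta^{-1}$. By Schur's lemma, its average over $z$ in any coset of $\Pi$ is
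$$\frac{\operatorname{Tr}(\kappa(y)\Theta)}{\dim\kappa}\,\Theta^{-1}.$$
Insert (13) into the definition of $\tau_g^K$, and sum over the cosets of $\Pi$. This gives
$$\tau_g^K(e_D)=\operatorname{Tr}\bigl(\kappa(y_g)\Theta\bigr)\,c_D\,\tau_{\bar g}^L(e_{\bar D}),\qquad c_D=\frac{[\Pi:D\cap\Pi]\,\operatorname{Tr}(\Theta^{-1}p_D)}{\dim\kappa\cdot\operatorname{Tr}p_D}.$$
The same computation in $\Pi$ gives $\mathfrak g(D)=\operatorname{Tr}(\Theta)\,c_D$. By (12), $\operatorname{Tr}\Theta\ne0$. So we may take $a_n(g)=\operatorname{Tr}(\kappa(y_g)\Theta)/\operatorname{Tr}\Theta$. ∎

**Lemma 9.** *We have $\operatorname{ev}\mathfrak g(I)=\varepsilon q^{d/2}$.*

*Proof.* Work modulo $\ker(\xi|_{K^+})$. For $\alpha\in\Phi_V$, choose linear coordinates $v_\alpha:\mathbb F_{q^n}\to K_\alpha/K_\alpha^+$ with $F(v_\alpha(a))=v_{F\alpha}(a^q)$. Fix a nontrivial additive character $\psi$ of $\mathbb F_q$, and put $\psi_n=\psi\circ\operatorname{Tr}_{\mathbb F_{q^n}/\mathbb F_q}$. The commutator pairing of $v_\alpha(a)$ and $v_{-\alpha}(a')$ has the form $\psi_n(caa')$. Here and below, constants denoted by $c$ are nonzero and independent of $n$.

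The elements $z=z_-z_+$, with $z_\pm=\prod_{\pm\alpha>0}v_\alpha(a_\alpha)$, represent $\Pi/K^+$. The condition $z^{-1}F(z)\in I$ reads
$$a_{F\alpha}=a_\alpha^q\quad\text{whenever }F\alpha<0.\tag{14}$$
Under this condition the negative root factors of $z^{-1}F(z)$ cancel. They leave one commutator for each element of $B=\{\beta\in\Phi_V:\beta>0>F\beta\}$. Hence
$$\mathfrak g(I)=q^{-nd/2}\sum_{(a_\alpha)\text{ satisfying (14)}}\psi_n\Bigl(\sum_{\beta\in B}c_\beta a_\beta a_{-\beta}\Bigr).$$

This sum factors over the sets $O\cup-O$, where $O$ is an $F$-orbit. Let $2m=|O\cup-O|$ and $j=|B\cap(O\cup-O)|$. For $\alpha\in O$, the number $j$ counts the sign changes in $\alpha,F\alpha,\dots,F^m\alpha=\pm\alpha$. So $j$ is odd exactly when $O=-O$. The other orbits come in pairs. It therefore suffices to show that $\operatorname{ev}$ sends the factor to $(-1)^jq^m$.

If $j=0$, the factor is $q^{nm}q^m$.

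If $j>0$, then (14) expresses each negative coordinate through a positive one. For $\beta\in B$, the coordinate $a_{-\beta}$ is a Frobenius power of $a_{\beta'}$, where $\beta'\in B$ marks the preceding sign change. Up to a power of $q^n$, the factor is therefore
$$\mathcal S_j=\sum_{z_1,\dots,z_j\in\mathbb F_{q^n}}\psi_n\Bigl(\sum_{i\in\mathbb Z/j}c_iz_iz_{i+1}^{q^{m_i}}\Bigr),\qquad m_i\ge1,\quad\sum m_i=m.$$

For $j\ge2$, summing over $z_2$ gives a factor $q^n$ and imposes the equation $c_1z_1=-(c_2z_3^{q^{m_2}})^{q^{m_1}}$.

- If $j\ge3$, this eliminates $z_1$. What remains is a sum $\mathcal S_{j-2}$ with the same $m$.
- If $j=2$, then $z_3=z_1$, and the equation has $q^m$ solutions once $n_0$ is sufficiently divisible.
- If $j=1$, the sum is $\sum_z\psi_n(cz^{q^m+1})$. The degree is prime to $p$, so by Weil's theorem it equals $-\sum_{i=1}^{q^m}\omega_i^n$ with all $\omega_i\ne0$.

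Thus $\operatorname{ev}\mathcal S_j=(-1)^jq^m$ in all cases. ∎

**Proof of Theorem 2.** Let $u\in K^F$ be unipotent. By (9) and Lemma 6,
$$\tau_u^K(e_J)=\bigl(\operatorname{Ind}_{J^F}^{K^F}\hat\theta\bigr)(u),\qquad\tau^L_{\bar u}(e_{\bar J})=\pi_L(\bar u)>0.$$
Here we use that $\bar J^F$ is a Sylow $p$-subgroup of $L^F$. So the case $D=J$ of Lemma 8 determines $a_n(u)$. Using (12), the case $D=I$ becomes
$$\tau_u^K(e_I)=q^{-(d+d_0)/2}\,\frac{(\operatorname{Ind}_{J^F}^{K^F}\hat\theta)(u)}{\pi_L(\bar u)}\;\mathfrak g(I)\;\tau^L_{\bar u}(e_{\bar I}).$$

Up to a power of $q^n$, the last factor counts the fixed points of $\bar uF^n$ on the classical Deligne–Lusztig variety $\{x\in L:x^{-1}F(x)\in\bar I\}$. So $\operatorname{ev}$ sends it to $|S^F|\,Q_S^L(\bar u)$. With Lemma 9 we obtain
$$\operatorname{ev}\tau_u^K(e_I)=|S^F|\,\varepsilon\,q^{-d_0/2}\,\bigl(\operatorname{Ind}_{J^F}^{K^F}f\bigr)(u).$$
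Induce to $G^F$ by (9), and apply Proposition 7 and Lemma 5. This proves (2) for $\mathbf M=\mathbf G$. The reductions of §2 complete the proof. ∎

## 7. Consequences

**Corollary 10 (degree and sign).** *Let $b=0$ and let $U$ be admissible. Put $r'_\alpha=r_\alpha$ for $\alpha\in\Psi$, and $r'_\alpha=r$ otherwise. Let $o$ be the number of $F$-orbits of roots $\alpha\in\Psi$ for which $r_\alpha/2$ is a jump of $\alpha$. Then*
$$R^\theta_{T,U,0}(1)=(-1)^{o}\,\frac{|\bar G^F|_{p'}}{|S^F|}\,q^{\sum_{\alpha>0}r'_\alpha}.$$

*Proof.* By (2) and (12), the degree is $\varepsilon q^{d/2}[G^F:(K\mathcal N)^F]\,Q_S^L(1)$. By [DL, 7.1],
$$Q_S^L(1)=(-1)^{|\Phi_L^+\setminus F\Phi_L^+|}\,|L^F|_{p'}/|S^F|.$$
Counting sign changes as in Lemma 9 shows that this exponent has the parity of the number of $F$-orbits on $\Phi_L$. This gives the sign and the prime-to-$p$ part.

For the power of $q$, consider a pair $\pm\alpha\in\Psi$. It contributes one for each jump of $\alpha$ in $(0,r_\alpha/2]$, and one for each jump of $-\alpha$ in $[0,r_\alpha/2)$. Applying $\delta\mapsto r_\alpha-\delta$ to the latter, the total is the number of jumps of $\alpha$ in $(0,r_\alpha]$, which is $r_\alpha$. A pair outside $\Psi$ contributes the number of jumps of its negative member in $(0,r]$, which is $r$. ∎

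Together with (4), this gives the value at every semisimple element.

**Corollary 11 (two-variable Green functions).** *Suppose that $U$ has minimal length, or that $\mathbf T$ is elliptic and $b>0$. Then for unipotent $u\in G^F$ and $t\in(T^+)^F$, Chen's Green function is*
$$\frac1{|T^F|}\operatorname{Tr}\bigl((u,t),H_c^*(X)\bigr)=\frac1{|(T^+)^F|}\sum_{\theta}\theta(t)\,R^\theta_{T,U,b}(u).$$
*Here $\theta$ runs over the characters of $T^F/S^F$, and every term is given by (2).*

*Proof.* Apply Fourier inversion to the definition of $\mathcal Q$, and use Proposition 1. ∎

**Corollary 12 (independence).** *For fixed $b$, all $U$ that are admissible with $\mathbf M=\mathbf G$ give the same character. This character is the same for all $b$ with $2b\le\min_\alpha r_\alpha$. In particular, if $\mathbf T$ is elliptic and $b>0$, then $R^\theta_{T,U,b}$ is independent of $U$ for every $\theta$ and $p$.*

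*Proof.* The group $J_t$ depends only on an $F$-stable Borel pair of $K_t$, and all such pairs are $K_t^F$-conjugate. So the right side of (3) does not involve $\Phi^+$. If $2b\le r_\alpha$, then $K_\alpha$ and $K_\alpha^+$ do not involve $b$. ∎

**Example.** In general the character does depend on $U$. Take $\mathbf G=SL_3$, a hyperspecial $\mathbf x$, $b=0$ and $\theta=1$. Let $F$ act on $\Phi$ as a reflection.

- If this reflection is simple for $\Phi^+$, then (A3) holds with $\mathbf M\cong GL_2$, and the degree is $-(q^3-1)q^{2r}$.
- If it is the longest element, then (A3) holds with $\mathbf M=\mathbf G$, and the degree is $-(q^3-1)$.
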